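\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname*{Res}}

\title[$D_4$ Quartic Fields Ordered by Conductor]{An Elementary Proof of the Secondary Term for $D_4$ Quartic Fields Ordered by Conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Friedrichsen's two-term asymptotic for the number of quartic $D_4$ fields of bounded conductor. It rests on Hilbert symbols and the P\'olya--Vinogradov inequality, and it gives the error term $O_\epsilon(X^{7/8+\epsilon})$.
\end{abstract}

\maketitle

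\section{Introduction}

A quartic field is a \textit{$D_4$ field} if the Galois group of its normal closure is dihedral of order $8$. Its \textit{conductor} is the Artin conductor of the irreducible two-dimensional representation of that group. Let $N_{D_4}(X)$ count the isomorphism classes of such fields with conductor at most $X$, and put
$$P=\prod_p\left(1-\frac1{p^2}-\frac2{p^3}+\frac2{p^4}\right).$$
Altu\u g, Shankar, Varma, and Wilson \cite{ASVW} showed that $N_{D_4}(X)\sim\frac38PX\log X$. Friedrichsen \cite[Theorem 1.1]{Fri} found the term of order $X$, with an error of $O_\epsilon(X^{11/12+\epsilon})$. Alberts and Bucur \cite{AB} lowered the exponent to $39/44$. We prove the theorem from scratch, with exponent $7/8$.

\begin{theorem}\label{main}
For $X\ge1$,
$$N_{D_4}(X)=\frac38PX\log X+\left(\frac38P\left(1-\frac{7\log2}{20}-2\sum_p\frac{\log p}{p^2+2p+2}\right)+c\right)X+O_\epsilon(X^{7/8+\epsilon}).$$
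Here $c$ is the convergent integral
\begin{equation}\label{cdef}
c=\int_1^\infty\left(S(t)-\frac34Pt\right)\frac{dt}{t^2},\qquad
S(t)=\frac1{\zeta(2)}\sum_{\substack{[K:\Q]=2\\|D_K|\le t}}\frac{1}{2^{i(K)}}\frac{L(1,K/\Q)}{L(2,K/\Q)},
\end{equation}
and $i(K)$ is the number of complex places of $K$.
\end{theorem}

In the notation of \cite{Fri}, this constant is $c=(c^++\frac12c^-)/\zeta(2)$. Equation (5.4) of that paper omits the division by $\zeta(2)$. This is a slip: the factor comes from $\zeta_K(2)=\zeta(2)L(2,K/\Q)$, and in (5.3) there it is applied to the main term but not to $c^\pm$. Apart from this correction, the main terms are exactly those of \cite{Fri}. We do not treat the variants with local specifications given in that paper.

Friedrichsen counts quadratic extensions of quadratic fields through ray class groups, extending \cite{CDO}. He uses subconvexity to average the resulting $L$-values, a sieve to evaluate two overlap sums, and computer-generated tables at $2$. Alberts and Bucur use multiple Dirichlet series, subconvexity, and Bochner's tube theorem, and they take the two coefficients from \cite{ASVW,Fri}. Our proof needs none of these tools, for three reasons. First, we fix the invariant $J$ of \cite{ASVW} at the outset, so that the hyperbola method is exactly symmetric and nothing has to be sieved. Second, we work over $\Q$ throughout, so that only Dirichlet characters occur. Third, the same symmetry, applied over $\Q_2$, evaluates the $2$-adic constant by hand.

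Several ideas are borrowed. The use of the outer automorphism of $D_4$ is due to \cite{ASVW}, and its combination with the hyperbola method to \cite{Fri}. The description of $D_4$ extensions by conics and quadratic twists is classical (see \cite{Ste}); Hansen and Zanoli \cite{HZ} used it to count these extensions by multi-invariants. Lemma \ref{poisson} is an elementary case of the harmonic analysis used to count abelian extensions in \cite{Wri,FLN}. Lemma \ref{outer} follows the usual method for averaging $L(1,\chi)$, as do \cite{ASVW,Fri}.

\subsection{Notation}
A \textit{discriminant} is a fundamental discriminant or $1$. These represent the classes of $\Q^\times/\Q^{\times2}$, and global sums over $a$, $b$, or $d$ run over them. For a field $k$, we write $G_k$ for its absolute Galois group and $\chi_x$ for the character of $k(\sqrt x)/k$. When $k=\Q$, we also regard $\chi_x$ as a primitive Dirichlet character. Homomorphisms are continuous. Implied constants depend only on $\epsilon$, which is small and may change from line to line.

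For a place $v$ of $\Q$, put $\Omega_v=\Q_v^\times/\Q_v^{\times2}$. Let $u_p\in\Omega_p$ be the nontrivial unramified class, let $u_\infty=-1$, and put $U_v=\{1,u_v\}$. For $x\in\Omega_p$, let $D_p(x)$ be the conductor of $\chi_x$, and let $\chi_x(p)$ be $1$, $-1$, or $0$ according as $x=1$, $x=u_p$, or $x\notin U_p$. Set $D_\infty=1$. Factorization into prime discriminants gives $|d|=\prod_vD_v(d)$ and a bijection
\begin{equation}\label{bij}
\{\text{discriminants}\}\longrightarrow\bigoplus_v\Omega_v/U_v,\qquad d\longmapsto(dU_v)_v.
\end{equation}
The Hilbert symbols $(x,y)_v$ of $x,y\in\Q^\times$ have product $1$, and they are all $1$ exactly when $y$ is a norm from $\Q(\sqrt x)$ \cite[Chapters III, IV]{Ser1}.

\section{Setup}

Realize $D_4$ as the group of signed $2\times2$ permutation matrices. Let $\varepsilon_1(g)$ be the sign of the permutation underlying $g$, and let $\varepsilon_2(g)$ be the product of the nonzero entries of $g$. These two characters identify $D_4/\{\pm1\}$ with $\{\pm1\}^2$.

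Let $k$ be $\Q$ or $\Q_p$. A homomorphism $\rho:G_k\to D_4$ has \textit{type} $(a,b)$ if $\varepsilon_1\circ\rho=\chi_a$ and $\varepsilon_2\circ\rho=\chi_b$. Every maximal subgroup of $D_4$ contains $-1$, so $\rho$ is surjective exactly when $1,a,b$ are distinct modulo squares. Let $C(\rho)$ be the Artin conductor of $\rho$, and define
$$J(\rho)=\frac{C(\rho)}{|ab|}\quad(k=\Q),\qquad J(\rho)=\frac{C(\rho)}{D_p(a)D_p(b)}\quad(k=\Q_p).$$
The $p$-part $J_p$ of the global invariant is the local invariant of the restriction $\rho_p$ to $G_{\Q_p}$.

Conjugation by $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ exchanges the generators $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ of $D_4$, and hence exchanges $\varepsilon_1$ and $\varepsilon_2$. We call it the \textit{flip}. It preserves $C$ and $J$, both locally and globally, and it turns type $(a,b)$ into type $(b,a)$.

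Let $n_J(a,b)$ be the number of surjections $\rho:G_\Q\to D_4$ of type $(a,b)$ with $J(\rho)=J$. A Galois $D_4$ extension of $\Q$ is cut out by eight surjections and contains two isomorphism classes of quartic $D_4$ fields. Thus
\begin{equation}\label{total}
4N_{D_4}(X)=\sum_JT_J(X/J),\qquad\text{where}\quad T_J(Y)=\sum_{|ab|\le Y}n_J(a,b).
\end{equation}
The flip gives $n_J(a,b)=n_J(b,a)$, so
\begin{equation}\label{hyperbola}
T_J(Y)=2\sum_{|a|\le\sqrt Y}\ \sum_{|b|\le Y/|a|}n_J(a,b)-\sum_{|a|\le\sqrt Y}\ \sum_{|b|\le\sqrt Y}n_J(a,b).
\end{equation}

Section 3 writes $n_J(a,b)$ as a product of local factors. Section 4 shows how to sum such a product over discriminants. Section 5 does this twice, first over $b$ and then over $a$.

\section{Counting Homomorphisms of a Given Type}

\begin{lemma}\label{lift}
Let $k$ be $\Q$ or $\Q_p$, let $a,b\in k^\times$, and put $K=k(\sqrt a)$.
\begin{enumerate}
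\item If $K=k$, the homomorphisms $\rho$ with $\varepsilon_1\circ\rho=\chi_a$ are the sums $\theta_1\oplus\theta_2$ of characters $\theta_i:G_k\to\{\pm1\}$. Otherwise they are induced from characters $\theta:G_K\to\{\pm1\}$, with two homomorphisms for each $\theta$.
\item A homomorphism $\rho$ of type $(a,b)$ exists if and only if $b$ is a norm from $K$. All homomorphisms of that type are then the distinct twists $\chi_x\rho$ with $x\in k^\times/k^{\times2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two homomorphisms have the same type exactly when they agree modulo the center $\{\pm1\}$. This gives the last assertion. The rest is clear if $K=k$, since $\chi_b\oplus1$ has type $(1,b)$.

Otherwise, fix $\tau\in G_k\setminus G_K$. The restriction of $\rho$ to $G_K$ is diagonal; let $\theta$ be its first entry. Also $\rho(\tau)\mathbf e_1=\eta\mathbf e_2$ for a sign $\eta$. So $\rho$ is $\Ind\theta$ written in the basis $\mathbf e_1,\eta\tau\mathbf e_1$. Conversely, this recipe gives one $\rho$ for each pair $(\theta,\eta)$, which proves (1).

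Write $\theta=\chi_\alpha$ with $\alpha\in K^\times$, and put $x_1=\sqrt\alpha$ and $x_2=\eta\tau(x_1)$. The additive map $\mathbf e_i\mapsto x_i$ is $G_k$-equivariant, so $G_k$ acts on $x_1x_2$ through $\varepsilon_2\circ\rho$. Since $(x_1x_2)^2=\mathrm N_{K/k}\alpha$, the type of $\rho$ is $(a,\mathrm N_{K/k}\alpha)$. This proves (2).
\end{proof}

For $a,b\in\Omega_p$, define
$$w_p(a,b;j)=\tfrac12\#\{\rho:G_{\Q_p}\to D_4\text{ of type }(a,b)\text{ with }J(\rho)=j\}.$$
By Lemma \ref{lift}, this is at most $4$, and it vanishes unless $(a,b)_p=1$.

\begin{lemma}\label{odd}
For odd $p$, only $j=1$ and $j=p^2$ occur. If $a,b\in U_p$, then $w_p(a,b;1)=w_p(a,b;p^2)=1$. Otherwise $w_p(a,b;1)=1+(a,b)_p$ and $w_p(a,b;p^2)=0$.
\end{lemma}

\begin{proof}
There are $2(1+(a,b)_p)$ homomorphisms of type $(a,b)$. Each is tame, so the image of inertia is generated by some $g$, and $C(\rho)=p^{\operatorname{rank}(g-1)}$. If $g$ is a reflection, then exactly one of $\varepsilon_1(g),\varepsilon_2(g)$ is $-1$, and $C(\rho)=p$. If $g$ has order $4$, then both are $-1$, and $C(\rho)=p^2$. In either case $J(\rho)=1$.

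The remaining cases $g=1$ and $g=-1$ are those with $a,b\in U_p$, and then $(a,b)_p=1$. They give $J(\rho)=1$ and $J(\rho)=p^2$ respectively, and a ramified twist exchanges them.
\end{proof}

From now on, $J$ therefore ranges over the numbers $J_2q^2$, where $q$ is odd and squarefree and $J_2$ lies in a fixed finite set of powers of $2$.

\begin{lemma}\label{product}
For discriminants $a$ and $b$, the number of homomorphisms $\rho:G_\Q\to D_4$ of type $(a,b)$ with $J(\rho)=J$ is $\prod_pw_p(a,b;J_p)$.
\end{lemma}

\begin{proof}
If $(a,b)_p=-1$ for some $p$, both sides vanish. Otherwise $(a,b)_\infty=1$ as well, so $b$ is a norm from $\Q(\sqrt a)$. The homomorphisms of type $(a,b)$ are then the twists $\chi_d\rho$ of a fixed $\rho$. Unramified twists preserve conductors, so $J(\chi_d\rho_p)$ depends only on the coset $dU_p$. Exactly $w_p(a,b;J_p)$ cosets give the value $J_p$, and for almost all $p$ only the trivial coset does. Now apply \eqref{bij}.
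\end{proof}

\subsection{Local Masses and the Flip}
The main terms will be expressed through
$$\nu_p(a;j)=\frac12\sum_{b\in\Omega_p}\frac{w_p(a,b;j)}{D_p(b)},\qquad\mu_p(j)=\frac12\sum_{a\in\Omega_p}\frac{\nu_p(a;j)}{D_p(a)}.$$

\begin{lemma}\label{masses}
For odd $p$,
\begin{equation}\label{oddmass}
\nu_p(a;1)=1+\frac{1+\chi_a(p)}p,\quad\nu_p(a;p^2)=\chi_a(p)^2,\quad\mu_p(1)=\Big(1+\frac1p\Big)^2,\quad\mu_p(p^2)=1.
\end{equation}
For every $p$,
\begin{equation}\label{allmass}
\sum_j\frac{\nu_p(a;j)}j=\Big(1+\frac1p\Big)\frac{1-\chi_a(p)p^{-2}}{1-\chi_a(p)p^{-1}},\qquad\sum_j\frac{\mu_p(j)}j=1+\frac2p+\frac2{p^2}.
\end{equation}
Finally, $\sum_j\mu_2(j)(\log j)/j=\frac{11}8\log2$.
\end{lemma}

\begin{proof}
Let $p$ be odd. If $a\in U_p$, both ramified classes $b$ have $(a,b)_p=\chi_a(p)$. If $a\notin U_p$, then $(a,b)_p=1$ just for $b=1$ and $b=-a$. So Lemma \ref{odd} gives \eqref{oddmass}, and \eqref{allmass} follows.

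Now let $p=2$. For $a\in\Omega_2$, put
$$\Phi_a(t)=\frac14\sum_{\varepsilon_1\circ\rho=\chi_a}t^{\ord_2(C(\rho)/D_2(a))},\qquad\text{so that}\quad\sum_j\frac{\nu_2(a;j)}j=\Phi_a(\tfrac12).$$
We use two standard facts. First, if $\theta$ is a character of $G_{\Q_2(\sqrt a)}$ with conductor $\mathfrak f(\theta)$, then $C(\Ind\theta)=D_2(a)\mathrm N\mathfrak f(\theta)$ \cite[Chapter VI]{Ser2}. Second, let $F/\Q_2$ have ramification index $e$ and residue field of size $Q$. The characters $G_F\to\{\pm1\}$ consist of two unramified ones, $2(Q^i-Q^{i-1})$ of conductor exponent $2i$ for each $1\le i\le e$, and $2Q^e$ of conductor exponent $2e+1$. This is local class field theory applied to the unit filtration of $F^\times/F^{\times2}$; see \cite[Lemma 4.3]{Tun}. Lemma \ref{lift}(1) now gives
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
a&\Phi_a(t)&\Phi_a(\frac12)&\frac12\Phi_a'(\frac12)\\\hline
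1&(1+t^2+2t^3)^2&9/4&15/4\\
u_2&1+3t^4+4t^6&5/4&9/8\\
\text{ramified}&1+t^2+2t^4+4t^5&3/2&13/8
\end{array}$$
Two ramified classes have $D_2(a)=4$ and four have $D_2(a)=8$. Hence $\sum1/D_2(a)=1$ in each row, and \eqref{allmass} follows from the third column.

Give each $\rho:G_{\Q_2}\to D_4$ the mass $1/(8C(\rho))$, so that those with $J(\rho)=j$ have total mass $\mu_2(j)/j$. With these masses, the integrals of $\ord_2(C(\rho)/D_2(a))$ and of $\ord_2D_2(a)$ are respectively
$$\frac12\Big(\frac{15}4+\frac98+\frac{13}8\Big)=\frac{13}4\qquad\text{and}\qquad\frac12\cdot\frac32\Big(2\cdot\frac24+3\cdot\frac48\Big)=\frac{15}8.$$
By the flip, the integral of $\ord_2D_2(b)$ is also $15/8$. So that of $\ord_2J(\rho)$ is $13/4-15/8=11/8$.
\end{proof}

\section{Sums over Discriminants with Local Weights}

Our first lemma turns a sum over discriminants into Euler products, and the second estimates their coefficient sums.

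\begin{lemma}\label{poisson}
Let $m$ be a positive even integer, and let $f_v:\Omega_v\to\R$ be given for every place $v$. For $p\nmid m$, suppose that $f_p$ equals $1$ on $U_p$ and equals a constant $\lambda_p\in[0,2]$ off $U_p$. Then, for $\Re s>1$,
$$\sum_d\frac{\prod_vf_v(d)}{|d|^s}=\sum_\ell\prod_v\hat f_v(\ell,s),\qquad\hat f_v(\ell,s)=\frac12\sum_{x\in\Omega_v}\frac{f_v(x)(\ell,x)_v}{D_v(x)^s},$$
where $\ell$ runs over the squarefree divisors of $m$ of either sign. For $p\nmid m$, we have $\hat f_p(\ell,s)=1+\lambda_p\chi_\ell(p)p^{-s}$.
\end{lemma}

\begin{proof}
The last formula is immediate, and it shows that the products converge absolutely. The coset $xU_v$ contributes
$$\frac{(\ell,x)_v}{D_v(x)^s}\cdot\frac{f_v(x)+(\ell,u_v)_vf_v(xu_v)}2$$
to $\hat f_v(\ell,s)$. Multiply out, and use \eqref{bij} to represent each system of cosets by a discriminant $d$. Since $\prod_v(\ell,d)_v=1$, we get
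$$\prod_v\hat f_v(\ell,s)=\sum_d\frac1{|d|^s}\prod_{p\nmid m}f_p(d)\prod_{v\mid m\infty}\frac{f_v(d)+(\ell,u_v)_vf_v(du_v)}2.$$
Here $(\ell,u_p)_p=-1$ exactly when $p\mid\ell$, and $(\ell,u_\infty)_\infty=-1$ exactly when $\ell<0$. So every choice of signs at the places $v\mid m\infty$ occurs for one $\ell$. Summing over $\ell$ replaces the last product by $\prod_{v\mid m\infty}f_v(d)$.
\end{proof}

\begin{lemma}\label{pv}
Let $(\psi_i)$ be a list of one or two primitive Dirichlet characters, at most one of them trivial, and let $Q$ be the product of their conductors $Q_i$. Let $F(s)=\sum_nf(n)n^{-s}=\prod_pF_p(p^{-s})$, where the $F_p$ are polynomials of degree at most $3$ with coefficients $O(1)$. Suppose that for every $p$ not dividing a positive integer $M$,
$$F_p(t)=1+\Big(\sum_i\psi_i(p)+O(p^{-1})\Big)t.$$
Then $F(s)=H(s)\prod_iL(s,\psi_i)$, with $H$ absolutely convergent for $\Re s>1/2$, and for $y\ge1$,
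$$\sum_{n\le y}f(n)=y\Res_{s=1}F(s)+O(y^{1/2+\epsilon}Q^{1/4+\epsilon}M^\epsilon).$$
\end{lemma}

\begin{proof}
Put $B_i=Q_i^{1/2}\log 2Q_i$, and let $\delta_i$ be $1$ if $\psi_i$ is trivial and $0$ otherwise. The P\'olya--Vinogradov inequality \cite[Theorem 9.18]{MV} and the trivial bound give
$$A_i(y):=\sum_{n\le y}\psi_i(n)=\delta_iy+O(\min(y,B_i))\qquad(y>0).$$
Let $A(y)$ be the coefficient sum of $\prod_iL(s,\psi_i)$, and let $\lambda\ll\log2Q$ be the residue of this product at $s=1$. We claim that
\begin{equation}\label{conv}
A(y)=\lambda y+O(y^{1/2}Q^{1/4+\epsilon}).
\end{equation}
For one character, use $\min(y,B_1)\le(yB_1)^{1/2}$. For two, we may assume that $\delta_2=0$. Partial summation gives $\sum_{n>V}\psi_2(n)/n\ll B_2/V$ for $V>0$. So, whenever $UV=y$,
\begin{align*}
A(y)&=\sum_{n\le V}\psi_2(n)A_1(y/n)+\sum_{n\le U}\psi_1(n)\big(A_2(y/n)-A_2(V)\big)\\
&=\delta_1L(1,\psi_2)y+O(VB_1+UB_2).
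\end{align*}
Choosing $V=(yB_2/B_1)^{1/2}$ proves \eqref{conv}.

The Euler factor of $H(s)=\sum_nh(n)n^{-s}$ at $p$ is the polynomial $F_p(t)\prod_i(1-\psi_i(p)t)$ in $t=p^{-s}$. It has bounded coefficients, and for $p\nmid M$ it begins $1+O(p^{-1})t$. Hence $\sum_n|h(n)|n^{-1/2-\epsilon}\ll M^\epsilon$. Insert \eqref{conv} into $\sum_{n\le y}f(n)=\sum_{n\le y}h(n)A(y/n)$, and complete the sum in the main term to $\lambda H(1)y$. Both steps produce errors of the stated size.
\end{proof}

\section{Proving Theorem \ref{main}}

Fix $J=J_2q^2$. Let $\nu_\infty(a)$ be $2$ for $a>0$ and $1$ for $a<0$. Put $r_J(1)=0$, and for discriminants $a\ne1$ define
$$r_J(a)=\nu_\infty(a)\prod_p\Big(1-\frac1p\Big)\nu_p(a;J_p).$$
A product such as this one, with factors $1+\chi_a(p)/p+O(p^{-2})$, is to be read as $L(1,\chi_a)$ times the absolutely convergent product left after removing the Euler factors of $L(1,\chi_a)$.

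\subsection{The Inner Sum}

\begin{lemma}\label{inner}
For every discriminant $a$ and every $y\ge1$,
$$\sum_{|b|\le y}n_J(a,b)=r_J(a)y+O(y^{1/2+\epsilon}|a|^{1/4+\epsilon}q^\epsilon).$$
\end{lemma}

\begin{proof}
Since $n_J(1,b)=0$, we may assume that $a\ne1$. By Lemma \ref{product}, $n_J(a,b)=\prod_pw_p(a,b;J_p)$ unless $b\in\{1,a\}$. For those two values the product is $O(|a|^\epsilon)$, so it is enough to sum the product over all $b$.

Apply Lemma \ref{poisson} with $m=2|a|$, $f_\infty=1$, and $f_p=w_p(a,\cdot\,;J_p)$. Its hypothesis holds by Lemma \ref{odd}, with $\lambda_p=0$ if $p\mid q$ and $\lambda_p=1+\chi_a(p)$ otherwise. The factor $\hat f_\infty(\ell,s)$ is $1$ for $\ell>0$ and $0$ for $\ell<0$. There remain $O(|a|^\epsilon)$ Euler products, with
$$\hat f_p(\ell,s)=1+\big(\chi_\ell(p)+\chi_{a\ell}(p)\big)p^{-s}\qquad(p\nmid2aq).$$
Each odd prime dividing $a$ ramifies in just one of $\chi_\ell$ and $\chi_{a\ell}$, and no other odd prime ramifies in either. So Lemma \ref{pv} applies with $Q\le64|a|$ and $M=2|a|q$, and it gives the stated error.

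A pole can occur only if $\ell=1$ or $a\ell$ is a square. For $\ell=1$, we have $\hat f_p(1,1)=\nu_p(a;J_p)$, so the residue is $\prod_p(1-1/p)\nu_p(a;J_p)$. The second case occurs for one positive $\ell$ if $a>0$, and for none if $a<0$. It gives the same Euler product as $\ell=1$, because $(a,b)_p=1$ on the support of $f_p$. The residues therefore add up to $r_J(a)$.
\end{proof}

\subsection{The Outer Sum}

\begin{lemma}\label{outer}
Put $\kappa_J=\frac32\prod_p(1-1/p)^2\mu_p(J_p)$. For $x\ge1$,
$$R_J(x):=\sum_{|a|\le x}r_J(a)=\kappa_Jx+O(x^{3/4+\epsilon}q^\epsilon).$$
\end{lemma}

\begin{proof}
Put
$$Z=\prod_{p\mid2q}\Big(1-\frac1p\Big)\prod_{p\nmid2q}\Big(1-\frac1{p^2}\Big)\le1,\qquad W(a)=\nu_\infty(a)\prod_{p\mid2q}\nu_p(a;J_p)\ll1.$$
For $a\ne1$, \eqref{oddmass} gives
$$r_J(a)=ZW(a)\prod_{p\nmid2q}\Big(1+\frac{\chi_a(p)}{p+1}\Big).$$
Apply Lemma \ref{pv} to $\prod_{p\nmid2q}\big(1+\frac p{p+1}\chi_a(p)p^{-s}\big)$, with $\psi_1=\chi_a$ and $M=2q$. By partial summation, for $1<|a|\le x$,
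$$r_J(a)=ZW(a)\sideset{}{'}\sum_{n\le x}\frac{\chi_a(n)}{\sigma(n)}+O(x^{-1/4+\epsilon}q^\epsilon).$$
The dash restricts the sum to squarefree $n$ prime to $2q$, and $\sigma(n)=\prod_{p\mid n}(p+1)$. Sum over $a$. Including the term $a=1$ on the right costs $O(\log 2x)$, so
\begin{equation}\label{swap}
R_J(x)=Z\sideset{}{'}\sum_{n\le x}\frac1{\sigma(n)}\sum_{|a|\le x}W(a)\chi_a(n)+O(x^{3/4+\epsilon}q^\epsilon).
\end{equation}

For the sum over $a$, apply Lemma \ref{poisson} with $m=2n$ and $f_\infty=\nu_\infty$. Take $f_p=\nu_p(\cdot\,;J_p)$ for $p\mid2q$, take $f_p(a)=\chi_a(p)$ for $p\mid n$, and take $f_p=1$ otherwise. If $p\mid n$ and $p\nmid\ell$, then $\hat f_p(\ell,s)=0$. So only $\ell=\pm n,\pm2n$ contribute. For these, Lemma \ref{pv} applies with $\psi_1=\chi_\ell$, $Q\le8n$, and $M=2nq$. A pole can occur only if $\ell=n=1$. Then $\hat f_\infty(1,s)=3/2$, and by \eqref{oddmass} the residue is $\frac32Z\prod_{p\mid2q}\mu_p(J_p)=\kappa_J/Z$. Hence
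$$Z\sum_{|a|\le x}W(a)\chi_a(n)=\mathbf 1_{n=1}\kappa_Jx+O(x^{1/2+\epsilon}n^{1/4+\epsilon}q^\epsilon).$$
Since $\sigma(n)\ge n$, substituting this into \eqref{swap} proves the lemma.
\end{proof}

\subsection{The Sum over $J$}

\begin{proof}[Proof of Theorem \ref{main}]
We have $\kappa_J\ll1$, and Lemma \ref{outer} shows that
$$c_J:=\int_1^\infty\big(R_J(t)-\kappa_Jt\big)\frac{dt}{t^2}\ll q^\epsilon.$$
By partial summation, for $x\ge1$,
$$\sum_{|a|\le x}\frac{r_J(a)}{|a|}=\kappa_J(\log x+1)+c_J+O(x^{-1/4+\epsilon}q^\epsilon).$$
Let $Y\ge1$, and insert Lemma \ref{inner} into \eqref{hyperbola}. The errors total
$$\ll Y^{1/2+\epsilon}q^\epsilon\sum_{|a|\le\sqrt Y}|a|^{-1/4}\ll Y^{7/8+\epsilon}q^\epsilon,$$
and the main terms are $2Y\sum_{|a|\le\sqrt Y}r_J(a)/|a|-\sqrt Y\,R_J(\sqrt Y)$. Therefore
$$T_J(Y)=\kappa_JY(\log Y+1)+2c_JY+O(Y^{7/8+\epsilon}q^\epsilon).$$
This also holds for $0<Y<1$, where $T_J(Y)=0$ and the error absorbs the main terms. Since $J\asymp q^2$ and $\sum_qq^{-7/4}$ converges, \eqref{total} gives
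\begin{equation}\label{final}
4N_{D_4}(X)=X(\log X+1)\sum_J\frac{\kappa_J}J-X\sum_J\frac{\kappa_J\log J}J+2X\sum_J\frac{c_J}J+O(X^{7/8+\epsilon}).
\end{equation}

Lemma \ref{masses} evaluates all three sums. First,
$$\sum_J\frac{\kappa_J}J=\frac32\prod_p\Big(1-\frac1p\Big)^2\Big(1+\frac2p+\frac2{p^2}\Big)=\frac32P.$$
Next, writing $\log J=\sum_p\log J_p$, we find
\begin{align*}
\sum_J\frac{\kappa_J\log J}J&=\frac32P\sum_p\frac{\sum_j\mu_p(j)(\log j)/j}{1+2/p+2/p^2}
=\frac32P\left(\frac{11\log2}{20}+2\sum_{p>2}\frac{\log p}{p^2+2p+2}\right)\\
&=\frac32P\left(\frac{7\log2}{20}+2\sum_p\frac{\log p}{p^2+2p+2}\right).
\end{align*}
Finally, for $a\ne1$, the first identity in \eqref{allmass} gives
$$\sum_J\frac{r_J(a)}J=\frac{\nu_\infty(a)}{\zeta(2)}\frac{L(1,\chi_a)}{L(2,\chi_a)},\qquad\text{so}\qquad\sum_J\frac{R_J(t)}J=2S(t).$$
The error bound of Lemma \ref{outer} lets us sum the integrals $c_J/J$ under the integral sign. This shows that \eqref{cdef} converges and that
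$$\sum_J\frac{c_J}J=\int_1^\infty\Big(2S(t)-\frac32Pt\Big)\frac{dt}{t^2}=2c.$$
Substituting these three values into \eqref{final} and dividing by $4$ completes the proof.
\end{proof}

\end{document}
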